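\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\hd}{\widehat{d}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\altdes}{altdes}
\DeclareMathOperator{\altmaj}{altmaj}

\title[The $q$-$\gamma$-coefficients of alternating Eulerian polynomials]
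{Alternating $q$-Eulerian polynomials, $\gamma$-coefficients and integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2020 Lin, Ma, Wang and Wang expanded the joint distribution of alternating descents and alternating major index on permutations in a signed $q$-$\gamma$-basis. They conjectured that each coefficient $\hg_{n,k}(q)$ lies in $\N[q]$ and is a multiple of $(1+q)^k$. We prove this conjecture for all $n$ and $k$. We show moreover that $\hg_{n,k}(q)$ is the product of $(1+q)(1+q^2)\cdots(1+q^k)$ and a polynomial in $\N[q]$. The second factor is a $q$-analogue of the number of Andr\'e permutations with $k$ marked descents.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sym_n$ denote the symmetric group on $[n]=\{1,\dots,n\}$. By a theorem of Andr\'e~\cite{An}, the number of $\sigma\in\Sym_n$ with $\sigma_1<\sigma_2>\sigma_3<\cdots$ is the Euler number $E_n$, where
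\[
\sum_{n\ge0}E_n\frac{z^n}{n!}=\sec z+\tan z .
\]
Chebikin~\cite{Ch} studied the positions at which a permutation breaks this pattern.

\begin{defn}
An index $i\in[n-1]$ is an \emph{alternating descent} of a word $\sigma_1\dots\sigma_n$ with distinct letters if $i$ is odd and $\sigma_i>\sigma_{i+1}$, or $i$ is even and $\sigma_i<\sigma_{i+1}$. The number of alternating descents is denoted by $\altdes\sigma$ and their sum by $\altmaj\sigma$. The \emph{alternating $q$-Eulerian polynomial} is
\[
\hA_n(t,q)=\sum_{\sigma\in\Sym_n}t^{\altdes\sigma}q^{\altmaj\sigma}.
\]
\end{defn}

Write $(a;q)_m=(1-a)(1-aq)\cdots(1-aq^{m-1})$. Remmel~\cite{Re} (see also \cite[Section~1.1]{LMWW}) found the generating function
\begin{equation}\label{eq:remmel}
\sum_{n\ge0}\frac{\hA_n(t,q)}{(t;q)_{n+1}}\,\frac{z^n}{n!}
=\sum_{m\ge0}t^m\prod_{i=0}^m\bigl(\sec(zq^i)+\tan(zq^i)\bigr).
\end{equation}
This paper concerns the $\gamma$-expansion of $\hA_n(t,q)$.

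We first recall what happens for the ordinary descent number $\des$. Call $\sigma\in\Sym_n$ an \emph{Andr\'e permutation} if, for every $m\le n$, its restriction to the letters $1,\dots,m$ has neither two consecutive descents nor a final descent. Let $d_{n,k}$ count those with $k$ descents. Foata and Sch\"utzenberger~\cite{FS} proved that
\[
\sum_{\sigma\in\Sym_n}t^{\des\sigma}=\sum_{k=0}^{\lfloor (n-1)/2\rfloor}2^kd_{n,k}\,t^k(1+t)^{n-1-2k}.
\]
Han, Jouhet and Zeng~\cite{HJZ} showed that the enumerator $\sum_\sigma t^{\des\sigma}q^{\maj\sigma}$ by descents and major index has coefficients in $\N[q]$ in the basis $t^k(-tq^{k+1};q)_{n-1-2k}$. In their expansion the role of $2^k$ is played by $(-q;q)_k$. The quotient was interpreted by Foata and Han~\cite{FH} for $n=2k+1$, and recently by Ding, Wang and Yan~\cite{DWY} for all $n$, in terms of Andr\'e trees.

For alternating descents the signs alternate. Define $\hg_{n,k}(q)$ by
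\begin{equation}\label{eq:gamma}
\hA_n(t,q)=\sum_{k=0}^{\lfloor (n-1)/2\rfloor}\hg_{n,k}(q)\,q^{\binom{k+1}2}(-t)^k\prod_{i=k+1}^{n-1-k}(1+tq^i).
\end{equation}
Such an expansion exists and is unique; see \cite{LMWW} or Lemma~\ref{lem:inversion} below. Lin, Ma, Wang and Wang determined its coefficients at $q=1$.

\begin{thm}[{\cite[Theorem~1.1]{LMWW}}]\label{thm:LMWW}
For $0\le 2k<n$ we have $\hg_{n,k}(1)=2^k\sum_{j\ge k}\binom jk d_{n,j}$.
\end{thm}

Their statement uses simsun permutations of $[n-1]$, which have the same descent distribution as Andr\'e permutations of $[n]$. For general $q$ they proposed the following.

\begin{conj}[{\cite[Conjecture~5.2]{LMWW}}]\label{conj}
For $0\le 2k<n$, the coefficient $\hg_{n,k}(q)$ belongs to $\N[q]$ and has $(1+q)^k$ as a factor.
\end{conj}

Later work has dealt with $q=1$. Pan and Qian~\cite{PQ} gave a direct interpretation of the numbers $\hg_{n,k}(1)$, and Wang and Zheng~\cite{WZ} proved the log-concavity of $\hA_n(t,1)$, which was also conjectured in~\cite{LMWW}. To our knowledge Conjecture~\ref{conj} has remained open. The proof in~\cite{HJZ} rests on Carlitz's linear recurrence for the $(\des,\maj)$-distribution, and no analogue of that recurrence is known for $\hA_n(t,q)$.

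We prove two theorems.

\begin{thm}\label{thm:main1}
For $0\le 2k<n$ there is a polynomial $\hd_{n,k}(q)\in\N[q]$ such that
\begin{equation}\label{eq:main1}
\hg_{n,k}(q)=(1+q)(1+q^2)\cdots(1+q^k)\,\hd_{n,k}(q).
\end{equation}
\end{thm}

\begin{thm}\label{thm:main2}
For $0\le 2k<n$, the polynomial $\hg_{n,k}(q)$ is divisible by $(1+q)^k$ in $\Z[q]$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:main1} is stronger than the conjectured positivity. It does not contain Theorem~\ref{thm:main2}, because $(-q;q)_k$ vanishes at $q=-1$ only to order $\lceil k/2\rceil$.
\end{rem}

\begin{ex}
For $n=5$ the expansion reads
\begin{align*}
\hA_5(t,q)=16\,(-tq;q)_4&-(1+q)(7+5q+7q^2)\,qt\,(-tq^2;q)_2\\
&+(1+q)(1+q^2)(2+2q)\,q^3t^2 .
\end{align*}
Further values appear in Figure~\ref{fig:values}. The last entry gives $\hg_{7,3}(q)/(1+q)^3=12-19q+\cdots$. So the quotient in Theorem~\ref{thm:main2}, unlike the one in Theorem~\ref{thm:main1}, may have negative coefficients.
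\end{ex}

\begin{figure}[t]
\[
\begin{array}{c|cccc}
n\backslash k&0&1&2&3\\ \hline
3&2&(1)\\
4&5&(2,2)\\
5&16&(7,5,7)&(2,2)\\
6&61&(26,21,21,26)&(5,12,12,5)\\
7&272&(117,91,103,91,117)&(26,47,68,68,47,26)&(12,5,5,12)
\end{array}
\]
\caption{Coefficient sequences of $\hd_{n,k}(q)$ for $3\le n\le7$.}\label{fig:values}
\end{figure}

The three theorems together give the following.

\begin{cor}
Conjecture~\ref{conj} is true. Moreover, the coefficients of $\hd_{n,k}(q)$ are nonnegative integers whose sum is the number of Andr\'e permutations of $[n]$ with $k$ marked descents.
\end{cor}

The proof of Theorem~\ref{thm:main1} has three steps. We write $\hA_n(t,q)$ as an iterated integral and fold it, which expresses $\hg_{n,k}(q)$ through an alternating bilinear form. We then derive a recurrence in $k$ for such forms. Finally we show that every term of the recurrence has the right sign and carries a factor $1+q^k$; this is the content of Lemma~\ref{lem:signs} and Proposition~\ref{prop:key}. Section~3 gives combinatorial formulae for $\hd_{n,k}(q)$ when $k=1$ and when $n=2k+1$.

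\section{Proof of the main theorems}

\subsection{Transfer operators and folding}

We use the transfer operator that Elkies~\cite{El} applied to alternating permutations. Let $\ell>0$ and $I=[-\ell,\ell]$. For polynomials $f,g$ in $x$ put $\langle f,g\rangle=\int_Ifg$ and
\[
(Af)(x)=\int_{-\ell}^{-x}f(y)\,dy,\qquad
(Bf)(x)=\int_{-x}^{\ell}f(y)\,dy,\qquad
(Rf)(x)=f(-x).
\]
Thus $A$ and $B$ are the integral operators whose kernels are the indicators of $x+y<0$ and $x+y>0$. The three operators are self-adjoint. If $\one$ is the constant function $1$, then
\begin{equation}\label{eq:basic}
RAR=B,\qquad (A+B)f=\langle \one,f\rangle\,\one .
\end{equation}
Everything is extended linearly to formal power series with coefficients in $\R(q)$. We write
\[
G(z)=(1-zA)^{-1},\qquad \tG(z)=(1-zB)^{-1}.
\]
\emph{Except in Section~\ref{sec:key}, we take $\ell=1/2$.}

\begin{lem}\label{lem:transfer}
For $n\ge1$ we have
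\begin{equation}\label{eq:transfer}
\hA_n(t,q)=n!\,\bigl\langle \one,(A+tqB)(A+tq^2B)\cdots(A+tq^{n-1}B)\one\bigr\rangle .
\end{equation}
More precisely, the number of $\sigma\in\Sym_n$ with alternating descent set $S$ is $n!\langle\one,C_1\cdots C_{n-1}\one\rangle$, where $C_i=B$ for $i\in S$ and $C_i=A$ otherwise.
\end{lem}

\begin{proof}
The relative order of the coordinates of a uniform point $v\in I^n$ is a uniform permutation. Put $x_i=(-1)^{i-1}v_i$. Then $x$ is uniform in $I^n$, and $i$ is an alternating descent of $v$ exactly when $x_i+x_{i+1}>0$.
\end{proof}

The $\gamma$-coefficients can be recovered from the values of $\hA_n$ at the points $t=-q^{-j}$.

\begin{lem}\label{lem:inversion}
There are unique $\hg_{n,k}(q)\in\Z[q,q^{-1}]$ satisfying \eqref{eq:gamma}. With $r=n-1-2k$, they are given by
\begin{equation}\label{eq:inversion}
\hg_{n,k}(q)=\sum_{\substack{a+b=r\\ a,b\ge0}}\frac{(-1)^a\,q^{\binom{k+1+a}2}}{(q;q)_a(q;q)_b}\,\hA_n(-q^{-k-1-a},q).
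\end{equation}
\end{lem}

\begin{proof}
Let $e_l(t)=q^{\binom{l+1}2}(-t)^l\prod_{i=l+1}^{n-1-l}(1+tq^i)$. Consider the involution
\[
f(t)\longmapsto t^{n-1}q^{\binom n2}f(t^{-1}q^{-n})
\]
on polynomials of degree less than $n$. It fixes each $e_l$. It also fixes \eqref{eq:transfer}, since $\langle\one,C_1\cdots C_{n-1}\one\rangle$ is unchanged when the word is reversed or the letters $A,B$ are exchanged. The lowest term of $e_l$ is a unit of $\Z[q,q^{-1}]$ times $t^l$. Hence a unique $\Z[q,q^{-1}]$-combination of the $e_l$ agrees with $\hA_n$ in all degrees $\le (n-1)/2$. By the involution it agrees in all degrees.

It remains to show that the sum in \eqref{eq:inversion}, with $e_l$ in place of $\hA_n$, equals $\delta_{kl}$. The points used are $t=-q^{-j}$ with $k+1\le j\le n-k$. If $l<k$, then $e_l$ vanishes at all of them. If $l=k$, only $a=r$ contributes, and the contribution is
\[
(-1)^rq^{\binom{n-k}2+\binom{k+1}2-k(n-k)}\,\frac{\prod_{i=1}^r(1-q^{-i})}{(q;q)_r}=1 .
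\]
Let $l=k+m$ with $m\ge1$. We have $\binom{k+1+a}2=\binom{k+1}2+(k+1)a+\binom a2$, and $q^{(k+1)a}e_l(-q^{-k-1-a})$ is a polynomial in $q^{-a}$ of degree $(m-1)+(r-2m)<r$. By the $q$-binomial theorem,
\[
\sum_{a+b=r}\frac{(-1)^aq^{\binom a2}q^{-as}}{(q;q)_a(q;q)_b}=\frac{(q^{-s};q)_r}{(q;q)_r}=0\qquad(0\le s<r).
\]
So the sum vanishes in this case.
\end{proof}

Let $\Delta=\{(x,y)\in I^2:x\le y\}$ and $(f\wedge g)(x,y)=f(x)g(y)-f(y)g(x)$. Define the alternating bilinear form
\begin{equation}\label{eq:omega}
\omega(f,g)=\iint_\Delta f\wedge g=\iint_{I^2}\operatorname{sgn}(y-x)f(x)g(y)\,dx\,dy=\langle (A-B)f,Rg\rangle .
\end{equation}
Put
\[
M_i=A-q^iB,\qquad u_m=M_1M_2\cdots M_m\one,\qquad u_0=\one .
\]
The next lemma folds a permutation at position $j$. For ordinary descents, folding at the centre is the idea behind the doubloons of Foata and Han~\cite{FH}.

\begin{lem}\label{lem:fold}
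For $1\le j\le n-1$ we have
\[
\hA_n(-q^{-j},q)=n!\,(-1)^{j-1}q^{-\binom j2}\,\omega(u_{n-1-j},u_{j-1}).
\]
\end{lem}

\begin{proof}
Set $t=-q^{-j}$ in \eqref{eq:transfer}. The $i$th factor becomes $M_{i-j}$ for $i>j$, and $A-B$ for $i=j$. For $i<j$ it becomes $-q^{i-j}RM_{j-i}R$, by \eqref{eq:basic}. Move the first $j-1$ factors to the other side of the scalar product and use \eqref{eq:omega}.
\end{proof}

\subsection{A recurrence for alternating forms}

For an alternating bilinear form $X$ and an operator $P$, define the form $X[P]$ by
\[
X[P](f,g)=X(Pf,Pg).
\]
Then $X[PQ]=X[P][Q]$. Expanding both sides shows that, for any scalar $p$,
\begin{equation}\label{eq:polar}
X[P-pQ]=(1+p)\bigl(X[P]+p\,X[Q]\bigr)-p\,X[P+Q].
\end{equation}
Since $A+B$ has rank one, $X[A+B]=0$. Therefore
\begin{equation}\label{eq:Mj}
X[M_j]=(1+q^j)\bigl(X[A]+q^jX[B]\bigr).
\end{equation}

For $j\ge0$ define the operator series
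\[
V_j(z)=\sum_{a\ge0}M_1M_2\cdots M_{j+a}\,\frac{z^a}{(q;q)_a},\qquad W_j(z)=V_j(z)(1-zA).
\]
Series of this kind occur in the theory of noncommutative symmetric functions~\cite{KLT}. We need only the following relations.

\begin{lem}\label{lem:contiguous}
For $j\ge1$ we have
\begin{align}
zV_j(z)&=V_{j-1}(z)-V_{j-1}(qz),\label{eq:c1}\\
V_j(z)&=V_{j-1}(z)A-q^jV_{j-1}(qz)B,\label{eq:c2}\\
W_{j-1}(z)&=V_{j-1}(qz)(1-zq^jB),\label{eq:c3}\\
W_j(z)&=V_{j-1}(qz)M_j.\label{eq:c4}
\end{align}
\end{lem}

\begin{proof}
Comparing coefficients gives \eqref{eq:c1}, and expanding the last factor $M_{j+a}$ gives \eqref{eq:c2}. Eliminating $V_j(z)$ between them gives \eqref{eq:c3}. For \eqref{eq:c4}, write $W_j(z)=V_j(z)-zV_j(z)A$, and apply \eqref{eq:c2} to the first term and \eqref{eq:c1} to the second.
\end{proof}

\begin{defn}
For $j\ge0$ let
\[
X_j(z)=\frac{(-1)^j}{(-q;q)_j}\,\omega[V_j(z)],\qquad
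Y_j(z)=\frac{(-1)^j}{(-q;q)_j}\,\omega[W_j(z)].
\]
We also set $\mathbf H(z,w)=A\,G(z)+B\,\tG(w)$.
\end{defn}

\begin{prop}\label{prop:gf}
For $k\ge1$ we have
\begin{equation}\label{eq:gf}
\sum_{n>2k}\hg_{n,k}(q)\,\frac{z^{n-1-2k}}{n!}=(-q;q)_k\;X_{k-1}(qz)\bigl(AG(z)\one,\;\one\bigr).
\end{equation}
\end{prop}

\begin{proof}
Insert Lemma~\ref{lem:fold}, with $j=k+1+a$, into \eqref{eq:inversion}. Since $n-1-j=k-1+b$, we obtain
\[
\frac{\hg_{n,k}(q)}{n!}=(-1)^{k-1}\sum_{a+b=n-1-2k}\frac{\omega(u_{k+a},u_{k-1+b})}{(q;q)_a(q;q)_b}.
\]
So the left side of \eqref{eq:gf} is $(-1)^{k-1}\omega\bigl(V_k(z)\one,V_{k-1}(z)\one\bigr)$. As $\omega$ is alternating, \eqref{eq:c1} allows us to replace $V_{k-1}(z)$ by $V_{k-1}(qz)$. By \eqref{eq:c4} we have $V_k(z)=V_{k-1}(qz)M_kG(z)$. Hence the left side equals
\[
(-q;q)_{k-1}\,X_{k-1}(qz)\bigl(M_kG(z)\one,\;\one\bigr).
\]
Finally $M_k=(1+q^k)A-q^k(A+B)$, and the image of $A+B$ consists of multiples of $\one$.
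\end{proof}

\begin{prop}\label{prop:rec}
We have $Y_0(z)=\omega$ and
\begin{equation}\label{eq:X0}
X_0(z)(f,g)=\sum_{s\ge0}z^s\bigl\langle (A^{s+1}-B^{s+1})f,\,Rg\bigr\rangle .
\end{equation}
For $j\ge1$ we have
\begin{align}
Y_j(z)&=-X_{j-1}(qz)[A]-q^jX_{j-1}(qz)[B],\label{eq:recY}\\
X_j(z)&=-X_{j-1}(z)[A]-q^jX_{j-1}(qz)[B]+\frac{q^j}{1+q^j}\,Y_{j-1}(z)\bigl[\mathbf H(z,zq^j)\bigr].\label{eq:recX}
\end{align}
\end{prop}

\begin{proof}
Abbreviate $G=G(z)$ and $\tG=\tG(z)$. From \eqref{eq:omega} and $RG=\tG R$ we get
\[
\omega[G](f,g)=\langle\tG(A-B)Gf,Rg\rangle,\qquad
\omega[\tG](f,g)=\langle G(A-B)\tG f,Rg\rangle .
\]
Since $z(A-B)=(1-zB)-(1-zA)$, both $z\tG(A-B)G$ and $zG(A-B)\tG$ equal $G-\tG$. So $\omega[G]=\omega[\tG]$, and this form is the right side of \eqref{eq:X0}.

Now consider the following equation for a series of forms $Z(z)=\sum_sZ_sz^s$:
\[
Z(z)[1-zA]=Z(qz)[1-qzB],\qquad Z_0=\omega .
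\]
It expresses $(1-q^s)Z_s$ through the earlier coefficients, so it has at most one solution. The series $\omega[G]=\omega[\tG]$ is a solution, both sides being $\omega$. By \eqref{eq:c3} with $j=1$, so is $X_0(z)$. This proves \eqref{eq:X0}, and $Y_0(z)=X_0(z)[1-zA]=\omega$.

Equation \eqref{eq:recY} follows from \eqref{eq:c4} and \eqref{eq:Mj}. For \eqref{eq:recX}, take
\[
p=q^j,\qquad P=V_{j-1}(z)A,\qquad Q=V_{j-1}(qz)B .
\]
Then $P-pQ=V_j(z)$ by \eqref{eq:c2}. Also $P+Q=W_{j-1}(z)\,\mathbf H(z,zq^j)$, by the definition of $W_{j-1}$ and \eqref{eq:c3}. Apply \eqref{eq:polar} with $X=\omega$ and multiply by $(-1)^j/(-q;q)_j$.
\end{proof}

\subsection{Positivity and divisibility of minors}\label{sec:key}

To control the last term of \eqref{eq:recX} we study the $2\times2$ minors of the kernel of $\mathbf H(z,w)$. In this subsection $\ell$ varies, and $\partial$ denotes the derivative in $\ell$ with the points $x,y,\dots\in I$ held fixed.

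For $m\ge2$ the kernel of $A^m$ is the continuous symmetric function
\begin{equation}\label{eq:kernel}
A^m(x,y)=\operatorname{vol}\bigl\{(x_1,\dots,x_{m-1})\in I^{m-1}:\ x_{i-1}+x_i<0\text{ for }1\le i\le m\bigr\},
\end{equation}
where $x_0=x$ and $x_m=y$. Every other word in $A,B$ of length at least two has a similar kernel, which is continuous and nonnegative. The kernel of $\mathbf H(z,w)$ is
\[
H(x,y)=1+\sum_{i\ge1}\bigl(z^iA^{i+1}(x,y)+w^iB^{i+1}(x,y)\bigr)=H(y,x).
\]
Let $\cP=(z+w)\,\R_{\ge0}[[z,w]]$.

\begin{prop}\label{prop:key}
For $x\le x'$ and $y\le y'$ in $I$, the minor
\[
\Lambda(x,x';y,y')=H(x,y)H(x',y')-H(x,y')H(x',y)
\]
belongs to $\cP$.
\end{prop}

We prove this by letting the interval grow. Differentiating in $\ell$ splits a sequence at its entry of largest absolute value. This is a continuous version of the decomposition used by Andr\'e~\cite{An} and in the min-max trees of Hetyei and Reiner~\cite{HR}.

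Put
\[
\varphi=G(z)\one,\qquad \psi=\tG(w)\one,\qquad \alpha=\varphi(-\ell),\qquad \beta=\psi(\ell).
\]
These series have nonnegative coefficients. Directly from the definitions,
\begin{equation}\label{eq:boundary}
\varphi(\ell)=\psi(-\ell)=1,\qquad H(-\ell,y)=\varphi(y),\qquad H(\ell,y)=\psi(y).
\end{equation}
We allow $\ell=0$, where all these series equal $1$.

\begin{lem}\label{lem:ode}
For $\ell>\max(|x|,|y|)$ we have
\begin{gather*}
\partial\varphi(x)=z\alpha\,\varphi(x),\qquad \partial\psi(x)=w\beta\,\psi(x),\qquad
\partial H(x,y)=z\,\varphi(x)\varphi(y)+w\,\psi(x)\psi(y),\\
\partial\alpha=z(1+\alpha^2),\qquad \partial\beta=w(1+\beta^2).
\end{gather*}
\end{lem}

\begin{proof}
The derivative of the volume \eqref{eq:kernel} is the total measure of the faces $x_i=\pm\ell$. The face $x_i=\ell$ is empty. On the face $x_i=-\ell$, the two inequalities involving $x_i$ hold almost everywhere. Hence
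\[
\partial A^m(x,y)=\sum_{i=1}^{m-1}(A^{i-1}\one)(x)\,(A^{m-1-i}\one)(y).
\]
In the same way $\partial(A^m\one)(x)=\sum_{i=1}^m(A^{i-1}\one)(x)\,(A^{m-i}\one)(-\ell)$. Together with the reflected identities for $B$, these give the first three formulae. By Lemma~\ref{lem:transfer} and scaling, $\alpha=\sec(2\ell z)+\tan(2\ell z)$ and $\beta=\sec(2\ell w)+\tan(2\ell w)$. This gives the last two.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We use one principle repeatedly. Let $Z(\ell)$ be a series in $z,w$ attached to some fixed points, and let $\ell_0$ be the largest of their absolute values. Suppose that
\[
\partial Z=cZ+S\quad(\ell>\ell_0),\qquad c\in\R_{\ge0}[[z,w]],\quad S\in\cP,\quad Z(\ell_0)\in\cP,
\]
all coefficients being continuous for $\ell\ge\ell_0$. Then
\[
Z(\ell)=e^{\int_{\ell_0}^\ell c}\,Z(\ell_0)+\int_{\ell_0}^\ell e^{\int_s^\ell c}\,S(s)\,ds\in\cP .
\]
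Indeed, $\cP$ is stable under multiplication by $\R_{\ge0}[[z,w]]$ and is a closed convex cone in each total degree. At $\ell=\ell_0$ one of the points is an endpoint of $I$. If that point belongs to a pair $y\le y'$, then $y=-\ell$ or $y'=\ell$.

We now show, one after another, that several series lie in $\cP$ for all $\ell$ and all points of $I$. Throughout, $x\le x'$ and $y\le y'$. The derivatives come from Lemma~\ref{lem:ode} and the endpoint values from \eqref{eq:boundary}.

\smallskip
(i) Let $T(x,y)=\varphi(x)\psi(y)-H(x,y)$. This is the kernel of
\[
G(z)(A+B)\tG(w)-AG(z)-B\tG(w)=(z+w)\,G(z)AB\tG(w).
\]
Hence $T(x,y)\in\cP$. In particular $\cP$ contains
\[
T(-\ell,y)=\alpha\psi(y)-\varphi(y)\qquad\text{and}\qquad T(y,\ell)=\beta\varphi(y)-\psi(y).
\]

(ii) Let $F(y,y')=\varphi(y)\psi(y')-\varphi(y')\psi(y)$. Then
\[
\partial F=(z\alpha+w\beta)F,\qquad F(-\ell,y')=T(-\ell,y'),\qquad F(y,\ell)=T(y,\ell).
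\]
Hence $F\in\cP$.

\smallskip
(iii) Consider the two series, both symmetric in $x$ and $y$,
\begin{align*}
U_1(x,y)&=\alpha H(x,y)-\varphi(x)\varphi(y),\\
U_2(x,y)&=\beta\varphi(x)\varphi(y)-\varphi(x)\psi(y)-\psi(x)\varphi(y)+H(x,y).
\end{align*}
Their derivatives are
\begin{align*}
\partial U_1&=z\alpha U_1+zH(x,y)+w\alpha\,\psi(x)\psi(y)\\
&=z\alpha U_1+(z+w)H(x,y)+w\bigl(T(-\ell,x)\psi(y)+T(x,y)\bigr),\\
\partial U_2&=(z+w)\varphi(x)\varphi(y)+w\,T(x,\ell)T(y,\ell)
+z\alpha\bigl(\varphi(x)T(y,\ell)+T(x,\ell)\varphi(y)\bigr).
\end{align*}
Their endpoint values are
\[
U_1(-\ell,y)=U_2(\ell,y)=0,\qquad U_1(\ell,y)=T(-\ell,y),\qquad U_2(-\ell,y)=\alpha T(y,\ell).
\]
Hence $U_1,U_2\in\cP$.

\smallskip
(iv) Let
\begin{align*}
P_1(x;y,y')&=\varphi(y)H(x,y')-\varphi(y')H(x,y),\\
P_2(x;y,y')&=\varphi(x)F(y,y')-P_1(x;y,y').
\end{align*}
Their derivatives are
\begin{align*}
\partial P_1&=z\alpha P_1+w\,\psi(x)F(y,y'),\\
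\partial P_2&=z\alpha P_2+\bigl(z\alpha\varphi(x)+wT(x,\ell)\bigr)F(y,y'),
\end{align*}
and their endpoint values are
\[
\begin{array}{c|cccc}
&x=-\ell&x=\ell&y=-\ell&y'=\ell\\ \hline
P_1&0&F(y,y')&U_1(x,y')&T(y,x)\\
P_2&\alpha F(y,y')&0&\alpha T(x,y')&U_2(x,y).
\end{array}
\]
Hence $P_1,P_2\in\cP$.

\smallskip
(v) Let
\begin{align*}
D(x,x';y,y')&=\varphi(x)P_1(x';y,y')-\varphi(x')P_1(x;y,y')\\
&=\varphi(x)\varphi(y)H(x',y')+\varphi(x')\varphi(y')H(x,y)\\
&\qquad-\varphi(x)\varphi(y')H(x',y)-\varphi(x')\varphi(y)H(x,y').
\end{align*}
This is symmetric in the pairs $(x,x')$ and $(y,y')$, so two endpoint values suffice. We have
\begin{gather*}
\partial D=2z\alpha D+w\,F(x,x')F(y,y'),\\
D(-\ell,x';y,y')=\alpha P_1(x';y,y'),\qquad D(x,\ell;y,y')=P_2(x;y,y').
\end{gather*}
Hence $D\in\cP$.

\smallskip
(vi) Negating all points and exchanging $z$ with $w$ interchanges $\varphi$ and $\psi$, and preserves $H$ and $\cP$. Let $D^*$ be given by the four-term expression for $D$ with $\psi$ in place of $\varphi$. It is the image of $D(-x',-x;-y',-y)$ under $z\leftrightarrow w$, so $D^*\in\cP$. The minor $\Lambda$ is symmetric in the two pairs, and
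\begin{gather*}
\partial\Lambda=zD+wD^*,\qquad \Lambda(-\ell,x';y,y')=P_1(x';y,y'),\\
\Lambda(x,\ell;y,y')=H(x,y)\psi(y')-H(x,y')\psi(y).
\end{gather*}
The last series is the image of $P_1(-x;-y',-y)$ under $z\leftrightarrow w$. Hence $\Lambda\in\cP$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}

We return to $\ell=1/2$.

\begin{defn}
An alternating form $X$ is \emph{positive} if
\[
X(f,g)=\iint_\Delta K\cdot(f\wedge g)
\]
for some bounded measurable function $K\ge0$ on $\Delta$. Let $\cC$ be the set of power series in $z$ whose coefficients are polynomials in $q$ with positive forms as coefficients.
\end{defn}

The set $\cC$ is closed under addition, under multiplication by $q$ and by $z$, and under the substitution $z\mapsto qz$.

\begin{lem}\label{lem:signs}
We have $X_0(z)\in\cC$. If $X\in\cC$ and $j\ge1$, then $\cC$ contains
\[
-X[A],\qquad -X[B]\qquad\text{and}\qquad \frac1{1+q^j}\,X\bigl[\mathbf H(z,zq^j)\bigr].
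\]
\end{lem}

\begin{proof}
By \eqref{eq:X0} and $B^m(x,-y)=A^m(y,-x)$, the coefficient of $z^s$ in $X_0(z)(f,g)$ is
\[
\iint_\Delta\bigl(A^{s+1}(x,-y)-A^{s+1}(y,-x)\bigr)(f\wedge g)(x,y)\,dx\,dy .
\]
The kernel of $A^{s+1}$ is weakly decreasing in each argument, so the first factor is nonnegative for $x\le y$. Thus $X_0(z)\in\cC$.

If an operator $P$ has a bounded kernel, the Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
(Pf\wedge Pg)(x,x')=\iint_\Delta
\begin{vmatrix}P(x,y)&P(x,y')\\ P(x',y)&P(x',y')\end{vmatrix}
(f\wedge g)(y,y')\,dy\,dy'.
\end{equation}
So if $X$ is represented by $K$, then $X[P]$ is represented by the integral over $(x,x')\in\Delta$ of $K(x,x')$ times this minor.

Take $P=A$. If $x'+y'<0$, all four entries equal $1$. Otherwise the diagonal product vanishes. The case $P=B$ is symmetric. Outside a null set, the minors of $A$ and $B$ are therefore $0$ or $-1$, and the value $-1$ occurs exactly when
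\begin{equation}\label{eq:cross}
x<-y'<x'<-y\quad(\text{for }A),\qquad\qquad -y'<x<-y<x'\quad(\text{for }B).
\end{equation}
This proves the claims for $A$ and $B$.

By Proposition~\ref{prop:key}, the minor of $\mathbf H(z,w)$ has the form $(z+w)\sum_{a,b}\kappa_{a,b}z^aw^b$ with functions $\kappa_{a,b}\ge0$ on $\Delta\times\Delta$. Each $\kappa_{a,b}$ is bounded, being a finite alternating sum of coefficients of $\Lambda$. Setting $w=zq^j$ turns $z+w$ into $(1+q^j)z$, and the last claim follows.
\end{proof}

Setting $t=0$ in \eqref{eq:gamma} gives $\hg_{n,0}(q)=E_n$, so we may assume $k\ge1$. Both $Y_0=\omega$ and $X_0$ lie in $\cC$. If $X_{j-1}$ and $Y_{j-1}$ lie in $\cC$, then by Lemma~\ref{lem:signs} so does every term on the right of \eqref{eq:recY} and \eqref{eq:recX}. Hence $X_j,Y_j\in\cC$ for all $j$.

By Proposition~\ref{prop:gf}, equation \eqref{eq:main1} holds with
\begin{equation}\label{eq:d}
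\hd_{n,k}(q)=n!\,[z^{n-1-2k}]\sum_{i\ge0}z^i\,X_{k-1}(qz)\bigl(A^{i+1}\one,\one\bigr).
\end{equation}
Each function $A^{i+1}\one$ is weakly decreasing on $I$, so $A^{i+1}\one\wedge\one\ge0$ on $\Delta$. Every positive form is therefore nonnegative on the pair $(A^{i+1}\one,\one)$, and $\hd_{n,k}(q)\in\R_{\ge0}[q]$. In particular $\hg_{n,k}(q)$ is a polynomial, and its coefficients are integers by Lemma~\ref{lem:inversion}. Since $(-q;q)_k$ is monic, we conclude that $\hd_{n,k}(q)\in\N[q]$.
\qed

\subsection{Proof of Theorem~\ref{thm:main2}}

As in \cite[Section~4]{LMWW}, we use the fact that $\log(\sec z+\tan z)=\sum_{s\text{ odd}}c_sz^s$ is an odd series with rational coefficients. Put
\[
\Phi(z)=\exp\Bigl(\sum_{s\text{ odd}}\frac{c_sz^s}{1-q^s}\Bigr)=\sum_{l\ge0}h_lz^l .
\]
No $h_l\in\Q(q)$ has a pole at $q=-1$. The product in \eqref{eq:remmel} equals $\Phi(z)\Phi(-zq^{m+1})$. Summing over $m$ gives
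\begin{equation}\label{eq:pf}
\hA_n(t,q)=n!\sum_{l=0}^n(-q)^lh_lh_{n-l}\prod_{\substack{0\le i\le n\\ i\ne l}}(1-tq^i).
\end{equation}

Consider the term $(a,b)$ of \eqref{eq:inversion}. Let $j=k+1+a$, so that $n-j=k+b$. At $t=-q^{-j}$ the factor $1-tq^i=1+q^{i-j}$ vanishes at $q=-1$ whenever $i-j$ is odd. There are $\lceil j/2\rceil+\lceil(n-j)/2\rceil$ such $i$ in $\{0,\dots,n\}$, and each product in \eqref{eq:pf} omits at most one of them. On the other hand, $(q;q)_a$ vanishes at $q=-1$ to order $\lfloor a/2\rfloor$. So the order of our term at $q=-1$ is at least
\[
\Bigl\lceil\frac{k+1+a}2\Bigr\rceil-\Bigl\lfloor\frac a2\Bigr\rfloor
+\Bigl\lceil\frac{k+b}2\Bigr\rceil-\Bigl\lfloor\frac b2\Bigr\rfloor-1
\;\ge\;\Bigl\lceil\frac{k+1}2\Bigr\rceil+\Bigl\lceil\frac k2\Bigr\rceil-1=k .
\]
Hence $\hg_{n,k}(q)$, which lies in $\Z[q]$ by Theorem~\ref{thm:main1}, is divisible by $(1+q)^k$.
\qed

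\section{Two combinatorial formulae}

In two cases the integrals in \eqref{eq:d} reduce to simple counts. The first is $k=1$. Let $E_{n}^{(m)}$ be the number of $\sigma\in\Sym_n$ whose set of alternating descents is $\{1,\dots,m\}$.

\begin{thm}\label{thm:k1}
For $n\ge3$ we have
\[
\hd_{n,1}(q)=\sum_{m=1}^{n-2}\bigl(E_n-E_n^{(m)}\bigr)q^{m-1}.
\]
\end{thm}

\begin{proof}
By \eqref{eq:d} and \eqref{eq:X0}, only the powers $q^{m-1}$ with $1\le m\le n-2$ occur, and the coefficient of $q^{m-1}$ is $n!\,\langle\one,(A^m-B^m)A^{n-1-m}\one\rangle$. Now apply Lemma~\ref{lem:transfer}.
\end{proof}

The second case is $n=2k+1$. Say that two pairs $(a,b)$ and $(a',b')$ \emph{cross} if
\[
a<a'<b<b'\qquad\text{or}\qquad a'<a<b'<b .
\]
Let $\mathcal L_k$ be the set of permutations $a_1\dots a_k\,b_1\dots b_k\,c$ of $[2k+1]$ such that $(a_j,b_j)$ and $(a_{j+1},b_{j+1})$ cross for $1\le j<k$, and $a_k<c<b_k$.

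\begin{thm}\label{thm:central}
For $k\ge1$ we have
\[
\hd_{2k+1,k}(q)=\sum_{a_1\dots a_kb_1\dots b_kc\,\in\,\mathcal L_k}q^{\altmaj(a_1\dots a_k)}.
\]
\end{thm}

\begin{proof}
At $z=0$ we have $X_0(0)=\omega$, and \eqref{eq:recX} becomes
\[
X_j(0)=-X_{j-1}(0)[A]-q^jX_{j-1}(0)[B].
\]
Also $(A\one\wedge\one)(y,y')=y'-y$. By \eqref{eq:d} and \eqref{eq:CB},
\[
\hd_{2k+1,k}(q)=(2k+1)!\sum_{S\subseteq[k-1]}q^{\sum_{j\in S}j}\operatorname{vol}(\Omega_S).
\]
Here $\Omega_S$ consists of the sequences of pairs $(x_1,x_1'),\dots,(x_k,x_k')$ in $\Delta$, together with a point $\xi$ between $x_k$ and $x_k'$, such that the $j$th and $(j+1)$st pairs satisfy the condition \eqref{eq:cross} for $B$ if $j\in S$, and for $A$ otherwise.

Put $(a_j,b_j)=(x_j,x_j')$ for odd $j$, put $(a_j,b_j)=(-x_j',-x_j)$ for even $j$, and put $c=(-1)^{k-1}\xi$. The conditions now say that consecutive pairs cross, that $a_k<c<b_k$, and that $S$ is the alternating descent set of $a_1\dots a_k$. They depend only on the relative order of the $2k+1$ coordinates, and each relative order has volume $1/(2k+1)!$.
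\end{proof}

\begin{ex}
The set $\mathcal L_2$ consists of $12453$, $12354$, $21534$, $21543$, $31542$ and $21435$ with those that violate the conditions removed. The words $21534$ and $21435$ violate $c<b_2$. Of the other four, two have $a_1<a_2$ and two have $a_1>a_2$. Thus $\hd_{5,2}(q)=2+2q$, as in Figure~\ref{fig:values}.
\end{ex}

\begin{rem}
Theorem~\ref{thm:central} is an alternating counterpart of the doubloon formula of Foata and Han~\cite{FH}. Transfer operators in several variables were used by Baryshnikov and Romik~\cite{BR} to count similar interlacing arrays.
\end{rem}

\begin{rem}
For general $n$ and $k$, our proof gives positivity but does not give a statistic. It would be interesting to find a statistic on Andr\'e permutations with $k$ marked descents whose generating polynomial is $\hd_{n,k}(q)$.
\end{rem}

\end{document}
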